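\documentclass[leqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\bA}{\mathbf A}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Optimal Lipschitz bounds under natural gradient growth]{Optimal global Lipschitz bounds for anisotropic elliptic problems with natural gradient growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

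\begin{abstract}
We study homogeneous Dirichlet and Neumann problems for the anisotropic $p$-Laplace equation $-\Delta_p^Hu=g(x,u,\nabla u)$, assuming only that $|g|\le\kappa H(\nabla u)^p+f$. If the domain is convex, or its boundary curvatures lie in $L^{(n-1,1)}$, then every bounded weak solution satisfies
$$\|\nabla u\|_{L^\infty}^{p-1}\le C\,e^{\kappa\|u\|_{L^\infty}}\|f\|_{L^{n,1}},$$
in every dimension $n\ge2$. Neither the exponential factor nor the Lorentz space can be improved. For Dirichlet problems, the estimate holds in any bounded open set in which solutions to the equation without gradient terms grow at most linearly from the boundary.
\end{abstract}

\subjclass[2020]{35J25, 35J62, 35J92, 35B45}
\keywords{Anisotropic $p$-Laplacian, natural gradient growth, Lipschitz bounds, Lorentz spaces, two-point maximum principle, convex domains}

\maketitle

\section{Introduction}

The subject of this paper is the size of the gradient of solutions to
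\begin{equation}\label{eq}
-\Delta_p^Hu=g(x,u,\nabla u)\qquad\text{in }\Omega,
\end{equation}
where:
\\ (i) $\Omega\subset\rn$ is open and bounded, and $n\ge2$;
\\ (ii) $p>1$, $H$ is a norm on $\rn$, and $\Delta_p^Hu=\dv\A(\nabla u)$ with $\A=\frac1p\nabla_\xi H^p$;
\\ (iii) $g$ is a Carath\'eodory function with natural growth, that is,
\begin{equation}\label{g}
|g(x,t,\xi)|\le\kappa H(\xi)^p+f(x)
\end{equation}
for a constant $\kappa\ge0$ and a function $f\ge0$.

We determine the exact rate at which the Lipschitz constant of a bounded solution can grow with $\|u\|_{L^\infty(\Omega)}$, under borderline assumptions on $f$ and $\Omega$.

For bounded $f$ and $C^{1,\alpha}$ domains, global gradient regularity under \eqref{g} is due to Lieberman \cite{Li}. When $\kappa=0$, the borderline space for $f$ is the Lorentz space $L^{n,1}$; see \cite{DuMi,KM} for interior estimates, and \cite{DZ} for isotropic Dirichlet problems with $p<2$ in $C^{1,\rm Dini}$ domains. Cianchi and Maz'ya \cite{CM11,CM14} obtained global bounds for isotropic operators, with $\kappa=0$, $n\ge3$ and $f\in L^{n,1}$, in convex domains and in domains with $\partial\Omega\in W^2L^{n-1,1}$. Neumann problems in convex domains, with power-like gradient terms and data in Lebesgue spaces, are treated in \cite{CGL}.

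The closest result is that of Antonini and Cianchi \cite[Theorems 1.1 and 1.4]{AC}. In the same two classes of domains, they prove that
\begin{equation}\label{ACbound}
\|\nabla u\|_{L^\infty(\Omega)}\le C\,e^{\frac{p|\kappa|}{(p-1)^2}\|u\|_{L^\infty(\Omega)}}\|f\|_{X_n(\Omega)}^{\frac1{p-1}},
\end{equation}
provided that, for some $\kappa\in\R$,
\begin{equation}\label{ACg}
|g(x,t,\xi)-\kappa H(\xi)^p|\le f(x).
\end{equation}
Here $X_n=L^{n,1}$ for $n\ge3$, whereas $X_2$ is a proper subspace of $L^{2,1}$. Condition \eqref{ACg} prescribes the gradient term exactly, and a change of unknown then removes it. We improve on this result in three ways:

\smallskip
\noindent$\bullet$ The gradient term is only subject to the bound \eqref{g}. Its sign and its dependence on $x$, $u$ and $\nabla u$ are arbitrary.

\smallskip
\noindent$\bullet$ The coefficient $\frac{p\kappa}{(p-1)^2}$ in \eqref{ACbound} is lowered to $\frac{\kappa}{p-1}$, which is optimal.

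\smallskip
\noindent$\bullet$ The space $L^{n,1}$ is reached for $n=2$ as well. This settles the question raised in \cite[Remark 1.3]{AC}.

\smallskip
The assumptions on $H$ and $\Omega$ are those of \cite{AC}. Throughout the paper, $H^2\in C^2(\rn\setminus\{0\})$ and
\begin{equation}\label{ell}
\lambda\,\mathrm{Id}\le\tfrac12\nabla^2_\xi H^2(\xi)\le\Lambda\,\mathrm{Id}\qquad\text{for }\xi\ne0,
\end{equation}
with $0<\lambda\le\Lambda$. Domains are connected. We write $\partial\Omega\in W^2L^{(n-1,1)}$ if $\Omega$ is locally the epigraph of a Lipschitz function whose second derivatives belong to $L^{(n-1,1)}$. This space is $L^{n-1,1}$ for $n\ge3$, and $L\log L$ for $n=2$.

A weak solution to the Dirichlet problem for \eqref{eq} is a function $u\in W_0^{1,p}(\Omega)$ such that
\begin{equation}\label{weak}
\int_\Omega\A(\nabla u)\cdot\nabla\zeta\,dx=\int_\Omega g(x,u,\nabla u)\,\zeta\,dx
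\end{equation}
for all $\zeta\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$. The Neumann problem has the boundary condition $\A(\nabla u)\cdot\nu=0$, where $\nu$ is the outer normal. Its weak solutions are defined in the same way, with $W^{1,p}$ in place of $W_0^{1,p}$.

\begin{theorem}[Optimal global Lipschitz bound]\label{main}
Let $n\ge2$, and let $\Omega\subset\rn$ be a bounded domain which is either convex or such that $\partial\Omega\in W^2L^{(n-1,1)}$. Assume that \eqref{g} holds with $f\in L^{n,1}(\Omega)$. Then every bounded weak solution $u$ to the Dirichlet or the Neumann problem for \eqref{eq} is Lipschitz continuous in $\Omega$, and
\begin{equation}\label{bound}
\|\nabla u\|_{L^\infty(\Omega)}\le C\,e^{\frac{\kappa M}{p-1}}\,\|f\|_{L^{n,1}(\Omega)}^{\frac1{p-1}},
\end{equation}
with $C=C(n,p,\lambda,\Lambda,\Omega)$. Here $M=\|u\|_{L^\infty(\Omega)}$ for the Dirichlet problem, and $M=\frac12\osc_\Omega u\le\|u\|_{L^\infty(\Omega)}$ for the Neumann problem. If $\kappa=0$, then $u$ need not be assumed bounded.
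\end{theorem}

In the Dirichlet case, the gradient term puts no further restriction on the domain. Given any bounded open set $\Omega$, let $C_\Omega\in(0,\infty]$ be the least constant such that
\begin{equation}\label{growth}
z(x)\le C_\Omega\,\|h\|_{L^{n,1}(\Omega)}^{\frac1{p-1}}\dist(x,\partial\Omega)\qquad\text{for }x\in\Omega,
\end{equation}
whenever $0\le h\in L^{n,1}(\Omega)$ and $z\in W_0^{1,p}(\Omega)$ solves $-\Delta_p^Hz=h$.

\begin{theorem}[Dirichlet problems in arbitrary open sets]\label{dir}
Let $\Omega$ be a bounded open set with $C_\Omega<\infty$. Then the conclusions of Theorem \ref{main} hold for the Dirichlet problem, with $C=C(n,p,\lambda,\Lambda)(1+C_\Omega)$.

One has $C_\Omega<\infty$ if $\partial\Omega\in W^2L^{(n-1,1)}$, or if $\Omega$ satisfies a uniform exterior ball condition. If $\Omega$ is convex, then $C_\Omega\le C(n,p,\lambda,\Lambda)$, so that the constant in \eqref{bound} is independent of $\Omega$.
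\end{theorem}

If $\Omega$ is the interior of its closure, the condition $C_\Omega<\infty$ is also necessary. Indeed, \eqref{bound} with $\kappa=0$ bounds the Lipschitz constant of the extension of $z$ by zero, and this gives \eqref{growth}.

\begin{theorem}[Optimality of the exponential factor]\label{opt}
Let $\Omega$ be any bounded open set and let $\kappa>0$. There exist $c=c(n,p,H,\Omega)>0$ and a constant function $f>0$ with the following property. For every $M\ge(p-1)/\kappa$, there exist $g$ satisfying \eqref{g} and a function $u\in C_c^1(\Omega)$, solving both boundary value problems, such that $\max u=-\min u=M$ and
\begin{equation}\label{lower}
\|\nabla u\|_{L^\infty(\Omega)}\ge c\,e^{\frac{\kappa M}{p-1}}\,\|f\|_{L^{n,1}(\Omega)}^{\frac1{p-1}}.
\end{equation}
If $\Omega$ is a ball of the norm dual to $H$, then \eqref{lower} also holds for a solution to a Dirichlet problem with $\|u\|_{L^\infty(\Omega)}=M$ and $g$ of the special form \eqref{ACg}.
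\end{theorem}

\begin{remark}
Already for the Laplacian, no larger rearrangement-invariant space can replace $L^{n,1}$; see \cite{Ci}. In any dimension $n\ge2$, if $f\notin L^{n,1}$ is nonnegative, supported in a narrow cone and radially decreasing there, then the gradient of its Newtonian potential is unbounded at the vertex. Remark \ref{flatnorm} shows that the lower bound in \eqref{ell} cannot be dropped either.
\end{remark}

Under \eqref{g}, the Kazdan--Kramer substitution \cite{KK} used in \cite{AC} no longer yields an equation. It only shows that $e^{\kappa u/(p-1)}$ and $e^{-\kappa u/(p-1)}$ are subsolutions. We estimate the product of these two functions, evaluated at two different points. This choice is suggested by the product bound of Alt, Caffarelli and Friedman \cite{ACF} for the Laplacian. The technique descends from the two-point maximum principles of \cite{IL,AnCl,AX}.

Unbounded data and rough boundaries prevent a pointwise argument. In Section \ref{sec:two} we therefore replace the subsolutions, at each scale, by regular ones in a model domain. The errors are summable over the scales, so nothing is lost in the exponent. This bounds the oscillation of $u$ down to the scale at which it is of order $1/\kappa$. Smaller scales are handled by the local estimates of Section \ref{sec:local}, where a cancellation specific to the plane gives the space $L^{2,1}$.

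\section{Background}

We denote by $C$ and $c$ large and small positive constants, which may change from line to line. Unless otherwise stated, they depend only on $n,p,\lambda,\Lambda$ and on the Lipschitz constant $\ell$ introduced below.

\subsection{The functions $H$, $H_0$ and $\A$}\label{sec:H}

Let $H_0$ be the norm dual to $H$. It satisfies \eqref{ell} with constants $1/\Lambda$ and $1/\lambda$. Moreover, $H(\nabla H_0)=1$ and $\nabla_\xi H(\nabla H_0(x))=x/H_0(x)$. Hence, for a function of the form $w=\psi(H_0(x-y))$,
\begin{equation}\label{radial}
\A(\nabla w)=|\psi'|^{p-2}\psi'\,\frac{x-y}{H_0(x-y)}.
\end{equation}
We have $\nabla_\xi\A=H^{p-2}a$, where
\begin{equation}\label{a}
a(\xi)=H(\xi)\nabla_\xi^2H(\xi)+(p-1)\nabla_\xi H(\xi)\otimes\nabla_\xi H(\xi).
\end{equation}
The matrix $a$ is even and $0$-homogeneous in $\xi$, and $c\,\mathrm{Id}\le a\le C\,\mathrm{Id}$. Also, $\nabla_\xi^2H(\xi)\ge0$ and $\nabla_\xi^2H(\xi)\xi=0$.

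Averaging $H^2$ over rotations close to the identity gives norms which are smooth outside the origin, satisfy \eqref{ell}, and converge to $H$ in $C^2_{\rm loc}(\rn\setminus\{0\})$. We call such norms smooth.

A Carath\'eodory field $\bA(x,\xi)$ is called \emph{admissible} if $\bA(x,0)=0$ and
\begin{equation}\label{adm}
\begin{split}
(\bA(x,\xi)-\bA(x,\eta))\cdot(\xi-\eta)&\ge c\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|\bA(x,\xi)-\bA(x,\eta)|&\le C\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{split}
\end{equation}
We usually omit the variable $x$. The field $\A$ is admissible. A volume-preserving bi-Lipschitz change of variables $\Xi$ turns it into the admissible field $J^T\A(J\xi)$, where $J=(\nabla\Xi)^{-T}$. By \eqref{adm} and H\"older's inequality, on any measurable set,
\begin{equation}\label{mono}
\int|\nabla v-\nabla w|^p\le C\Big(\int(\bA(\nabla v)-\bA(\nabla w))\cdot\nabla(v-w)\Big)^{b}\Big(\int|\nabla v|^p+|\nabla w|^p\Big)^{1-b},
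\end{equation}
where $b=\min\{1,p/2\}$.

\subsection{Function spaces}

Let $h^*$ be the decreasing rearrangement of $h$, and $h^{**}(s)=\frac1s\int_0^sh^*$. The norm of $L^{q,1}$ is $\int h^*(s)s^{1/q-1}ds$, and that of $L^{(q,1)}$ is obtained by using $h^{**}$ instead of $h^*$. The $L^{n,1}$ norm is invariant under $h\mapsto rh(r\,\cdot)$. It controls the $L^n$ norm and, for $n\ge3$, the quantity $\|h^2\|_{L^{n/2,1}}^{1/2}$.

\subsection{Classes of domains}\label{sec:dom}

Let $D=\{x_n>\varphi(x')\}$, where $\varphi:\R^{n-1}\to\R$ is $\ell$-Lipschitz. The distance
$$\mathsf d(x,y)=\max\big\{|x'-y'|,\ |x_n-\varphi(x')-y_n+\varphi(y')|\big\}$$
is equivalent to the Euclidean one. For $x\in\ov D$, set
$$Q_r(x)=\{y\in D:\mathsf d(x,y)<r\},\qquad S_r(x)=\{y\in\ov D:\mathsf d(x,y)=r\}.$$
Cylinders $Q_r$ that do not reach $\partial D$ are allowed, so our local statements include interior ones.

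If $\Omega$ is as in Theorem \ref{main}, then by compactness there exist $R_\Omega$ and $\ell$ with the following property. For every $x\in\ov\Omega$, after a rotation, $\Omega$ agrees with such an epigraph $D$ in $B_{R_\Omega}(x)$. In the convex case, $\varphi$ is convex. In the other case, the rearrangement of $|\nabla^2\varphi|$ on the ball $B'_{R_\Omega}(x')\subset\R^{n-1}$ is bounded by a fixed non-increasing function $\gamma_\Omega$ such that
\begin{equation}\label{gammaOm}
\int_0^1\gamma_\Omega^{**}(s)\,s^{\frac1{n-1}-1}ds<\infty.
\end{equation}

\subsection{Classical estimates}\label{sec:class}

A \emph{test function} in $Q_r$ is a bounded function in $W^{1,p}(Q_r)$ which vanishes on $S_r$. Unless otherwise stated, equations and inequalities in $Q_r$ are understood against such functions. They thus include the Neumann condition on $\partial D$. By the Sobolev inequality,
\begin{equation}\label{sob}
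\int|h\zeta|\le C\|h\|_{L^n}\int|\nabla\zeta|\qquad\text{for every test function }\zeta.
\end{equation}

Let $\bA$ be admissible. Flattening $\partial D$ and reflecting evenly reduces the next facts to the standard ones in \cite{Se,Tr,LU,Gi}. If $-\dv\bA(\nabla v)\le h$ in $Q_r$, and $b=\|h\|_{L^n(Q_r)}^{1/(p-1)}$, then
\begin{gather}
\sup_{Q_{r/2}}v\le Cr^{-n}\int_{Q_r}v_++Crb,\qquad\sup_{Q_r}v\le\sup_{S_r}v+Crb,\label{max}\\
\Big(r^{-n}\int_{Q_{r/2}}|\nabla v|^p\Big)^{1/p}\le\frac Cr\osc_{Q_r}v+Cb.\label{cacc}
\end{gather}
If $v$ solves an equation in $Q_r$ with bounded right-hand side and Lipschitz data on $S_r$, then $\nabla v\in L^{p_1}(Q_r)$ for some $p_1>p$, with a corresponding estimate \cite[Chapter 6]{Gi}.

Suppose that $\varphi\in C^2$, $h$ is bounded, and $-\Delta_p^Hv=h$ in $Q_r$, with a homogeneous Dirichlet or Neumann condition on $\partial D$. Then $v\in C^{1,\alpha}(\ov Q_{r'})$ for $r'<r$. Its norm is bounded in terms of $n,p,\lambda,\Lambda,\ell,r,r'$, $\|\nabla^2\varphi\|_{L^\infty}$, $\|h\|_{L^\infty}$ and $\|v\|_{W^{1,p}}$; see \cite{Li} and \cite[Theorems 1.1--1.3]{An}. If $H$ is smooth, Schauder theory applies near the points where $\nabla v\ne0$. There, $v$ is $C^2$ in the interior if $h$ is H\"older continuous, and smooth up to $\partial D$ if $h$ and $\varphi$ are smooth.

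\subsection{Normalization}\label{sec:norm}

It suffices to prove \eqref{bound} for $\kappa>0$ and $f\not\equiv0$. Indeed, one may add a small constant to $f$. Also, if $\kappa=0$, then $u$ is bounded because $f\in L^n(\Omega)$, and \eqref{g} holds with every positive $\kappa$. On multiplying $u$ by $\kappa/(p-1)$, we may further assume that
\begin{equation}\label{norm}
|\Delta_p^Hu|\le(p-1)H(\nabla u)^p+f,\qquad N:=\|f\|_{L^{n,1}}^{\frac1{p-1}}>0.
\end{equation}
The estimate to be proved is then $\|\nabla u\|_{L^\infty}\le Ce^MN$. Testing with $e^{\pm(p-1)u}\zeta$ shows that
\begin{equation}\label{sub}
-\Delta_p^HV\le V^{p-1}f\qquad\text{for }V=e^u\text{ and }V=e^{-u}.
\end{equation}
Bounded solutions to \eqref{norm} are H\"older continuous \cite{LU,Tr}. Precisely, if $\osc_{Q_r}u\le C_0$, then
\begin{equation}\label{holder}
\osc_{Q_\varrho}u\le C(\varrho/r)^\alpha\big(\osc_{Q_r}u+rN\big)\qquad\text{for }\varrho\le r,
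\end{equation}
where $C$ and $\alpha>0$ depend on $C_0$ as well.

\section{Local gradient estimates}\label{sec:local}

We begin with right-hand sides that depend only on $x$. The identities for vector fields used below are of the same kind as in \cite{AC,ACCFM}. We apply them to the $0$-homogeneous field $\nabla_\xi H(\nabla v)$, whose Jacobian determinant vanishes.

\begin{proposition}\label{local}
There exists $\tau_0=\tau_0(n,p,\lambda,\Lambda,\ell)>0$ with the following property. Let $Q_r=Q_r(x_0)$. Assume that $\nabla^2\varphi\ge-\gamma\,\mathrm{Id}$ in the sense of distributions in $B'_r(x_0')$, where $\gamma\ge0$ and
\begin{equation}\label{small}
\int_0^{r^{n-1}}\gamma^{**}(s)\,s^{\frac1{n-1}-1}ds\le\tau_0.
\end{equation}
Let $v\in W^{1,p}(Q_r)$ solve $-\Delta_p^Hv=h\in L^{n,1}(Q_r)$, with a homogeneous Dirichlet or Neumann condition on $\partial D$. Then
\begin{equation}\label{locest}
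\|\nabla v\|_{L^\infty(Q_{r/2})}\le C\Big(r^{-n}\int_{Q_r}|\nabla v|^p\Big)^{1/p}+C\|h\|_{L^{n,1}(Q_r)}^{\frac1{p-1}}.
\end{equation}
\end{proposition}

\begin{proof}
By scaling, let $r=1$. In Steps 1 and 2 we assume that $H$, $\varphi$, $\gamma$ and $h$ are smooth.

\smallskip\noindent\textit{Step 1.} Where $\nabla v\ne0$, set
$$T=\nabla_\xi H(\nabla v),\quad w=\log H(\nabla v),\quad\tilde h=\frac h{H(\nabla v)^{p-1}},\quad X=\nabla T\,T-T\dv T.$$
The chain rule gives $\nabla T\,T=H(\nabla v)\nabla_\xi^2H(\nabla v)\nabla w$. The equation reads $\dv T=-\tilde h-(p-1)T\cdot\nabla w$. Thus, with $a=a(\nabla v)$ as in \eqref{a},
$$X=a\nabla w+\tilde hT,\qquad\dv X=\tr\big((\nabla T)^2\big)-(\dv T)^2.$$
The matrix $\nabla T=\nabla_\xi^2H(\nabla v)\nabla^2v$ is the product of a singular positive semi-definite matrix and a symmetric one. If $n=2$, it follows that
$$\dv X=-2\det\nabla T=0,$$
and we set $b=0$. If $n\ge3$, it follows that $\tr((\nabla T)^2)\ge0$, whence $\dv X\ge-C\tilde h^2-C|\nabla w|^2$. For a sufficiently large constant $b$, Young's inequality then gives
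$$\dv(e^{bw}X)=e^{bw}\big(b\,a\nabla w\cdot\nabla w+b\,\tilde h\,T\cdot\nabla w+\dv X\big)\ge-Ce^{bw}\tilde h^2.$$

Let $\B\ge-\gamma\,\mathrm{Id}$ be the second fundamental form of $\partial D$. The normal derivatives of $T$ cancel in $X\cdot\nu$, so this quantity depends only on the restriction of $T$ to $\partial D$. In the Neumann case, differentiating $T\cdot\nu=0$ along $T$ yields $X\cdot\nu=-\B(T,T)$. In the Dirichlet case, $T=\pm\nabla_\xi H(\nu)$. Since $\nabla_\xi^2H(\nu)\nu=0$, we get $X\cdot\nu=-H(\nu)\tr(\nabla_\xi^2H(\nu)\B)$. In both cases, $X\cdot\nu\le C\gamma$.

\smallskip\noindent\textit{Step 2.} Let $\mathsf M(\varrho)=\sup_{Q_\varrho}H(\nabla v)$. We claim that, for $\frac12\le r_1<r_2\le\frac34$,
\begin{equation}\label{iter}
\mathsf M(r_1)\le\tfrac12\mathsf M(r_2)+C\|h\|_{L^{n,1}}^{\frac1{p-1}}+C(r_2-r_1)^{-n/p}\|\nabla v\|_{L^p(Q_{3/4})}.
\end{equation}
This implies \eqref{locest}, by the iteration lemma \cite[Lemma 6.1]{Gi}.

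By homogeneity, assume that $\mathsf M(r_2)=1$. Let $O=\{H(\nabla v)>\frac14\}\cap Q_{r_2}$. In $O$, define
$$Y=\int_{1/4}^{H(\nabla v)}t^{b-1}dt,\qquad G=e^{bw}\tilde hT,$$
so that $e^{bw}X=a\nabla Y+G$ and $|G|\le C|h|$. Outside $O$, set $Y=0$, $G=0$ and $a=\mathrm{Id}$. Let $F=0$ if $n=2$, and $F=Ch^2$ if $n\ge3$. By Step 1,
\begin{equation}\label{Y}
\int(a\nabla Y+G)\cdot\nabla\zeta\le\int F\zeta+C\int_{\partial D}\gamma\,\zeta\,d\mathcal H^{n-1}
\end{equation}
for every nonnegative $\zeta\in W^{1,2}(Q_{r_2})$ that vanishes on $S_{r_2}$ and outside $O$.

We now construct a function $\psi$ which satisfies \eqref{Y}, in place of $Y$, with equality for all $\zeta$ vanishing on $S_{r_2}$. Flatten the cylinder, and reflect it evenly if it reaches $\partial D$. Extend the coefficients by the identity, and the data by zero, to a ball of fixed radius, and solve the homogeneous Dirichlet problem there. The Green function $\mathcal G$ of this linear problem satisfies
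$$\|\nabla_y\mathcal G(x,\cdot)\|_{L^{\frac n{n-1},\infty}}\le C,\qquad
0\le\mathcal G(x,y)\le\begin{cases}C|x-y|^{2-n}&\text{if }n\ge3,\\ C(1+|\log|x-y||)&\text{if }n=2;\end{cases}$$
see \cite{GW} for $n\ge3$ and \cite{DM} for $n=2$. The Hardy--Littlewood inequality and \eqref{small} therefore give
$$\|\psi\|_{L^\infty}\le\tau:=C\big(\|h\|_{L^{n,1}}+\|h\|_{L^{n,1}}^2+\tau_0\big).$$

For $t\ge\tau$, the function $(Y-\psi-t)_+$ is bounded by $Y$, and so vanishes outside $O$. By \eqref{Y}, it satisfies the Caccioppoli inequality for $\dv(a\nabla\,\cdot)$ without data. De Giorgi's estimate and the bound $Y\le C|\nabla v|^p$ yield
$$\sup_{Q_{r_1}}Y\le2\tau+C(r_2-r_1)^{-n}\int_{Q_{r_2}}|\nabla v|^p.$$
Fix $\tau_0$ small. If the last two terms in \eqref{iter} are small, it follows that $\mathsf M(r_1)\le\frac12$. Otherwise \eqref{iter} is trivial, after enlarging $C$.

\smallskip\noindent\textit{Step 3.} In the general case, mollify $\varphi$ and $\gamma$. This preserves $\ell$ and, on a slightly smaller ball, the assumptions on $\nabla^2\varphi$ and $\gamma$. Approximate $H$ by smooth norms. In flattened coordinates we obtain uniformly admissible fields $\bA_j$, which converge for a.e.\ $x$ to the field $\bA$ of the original equation. In these coordinates, choose smooth $h_j\to h$ in $L^{n,1}$. Let $v_j$ solve the approximating problem in $Q_{7/8}$, with $v_j=v$ on $S_{7/8}$. The functions $\nabla v_j$ are bounded in $L^p$, and
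$$\int(\bA_j(\nabla v_j)-\bA_j(\nabla v))\cdot\nabla(v_j-v)=\int(\bA-\bA_j)(\nabla v)\cdot\nabla(v_j-v)+\int(h_j-h)(v_j-v)\to0.$$
By \eqref{mono}, $\nabla v_j\to\nabla v$ in $L^p$, and the estimate passes to the limit.
\end{proof}

Next we admit the gradient term, on cylinders where the oscillation of $u$ is bounded.

\begin{proposition}\label{locnat}
Let $Q_r$ be as in Proposition \ref{local}, and let $u\in W^{1,p}(Q_r)$ satisfy \eqref{norm} in $Q_r$. If $\osc_{Q_r}u+rN\le C_0$, then
$$\|\nabla u\|_{L^\infty(Q_{r/2})}\le C\Big(\frac1r\osc_{Q_r}u+N\Big),$$
where $C$ depends on $C_0$ as well.
\end{proposition}

\begin{proof}
By scaling, let $r=1$.

\smallskip\noindent\textit{Step 1.} We show that $\nabla u\in L^\infty(Q_{3/4})$. In this step, constants may depend on $u$ and $f$. Write $-\Delta_p^Hu=h_1+h_2$, with $|h_1|\le C|\nabla u|^p$ and $|h_2|\le f$. For $x\in Q_{7/8}$ and small $\varrho$, set
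$$\mathcal E(x,\varrho)=\int_{Q_\varrho(x)}(1+|\nabla u|^p).$$
Let $v$ solve $-\Delta_p^Hv=h_2$ in $Q_\varrho(x)$, with $v=u$ on $S_\varrho(x)$. Then $\int|\nabla v|^p\le C\mathcal E(x,\varrho)$ by \eqref{sob}, and $|u-v|\le C\varrho^\alpha$ by \eqref{max} and \eqref{holder}. Test the two equations with $u-v$. From \eqref{mono} and Proposition \ref{local} we obtain, for some $\beta>0$,
\begin{equation}\label{comp}
\int_{Q_\varrho(x)}|\nabla u-\nabla v|^p\le C\varrho^\beta\mathcal E(x,\varrho),\qquad\sup_{Q_{\varrho/2}(x)}|\nabla v|^p\le C\varrho^{-n}\mathcal E(x,\varrho).
\end{equation}
Hence $\mathcal E(x,\tau\varrho)\le C(\tau^n+\varrho^\beta)\mathcal E(x,\varrho)$ for $\tau\le\frac12$. By iteration, $\mathcal E(x,\varrho)\le C_\sigma\varrho^{n-\sigma}$ for every $\sigma>0$. Inserting this into \eqref{comp} gives
$$\big|\{|\nabla u|^p>C'_\sigma\varrho^{-\sigma}\}\cap Q_{\varrho/2}(x)\big|\le C\varrho^\beta\mathcal E(x,\varrho).$$
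Summing over a covering with bounded overlap shows that $\{|\nabla u|^p>C'_\sigma\varrho^{-\sigma}\}\cap Q_{7/8}$ has measure at most $C\varrho^\beta$. Since $\sigma$ is arbitrary, $\nabla u\in L^q(Q_{7/8})$ for all $q<\infty$. Thus $h_1\in L^{n,1}(Q_{7/8})$, and Proposition \ref{local} applies to $u$.

\smallskip\noindent\textit{Step 2.} Let $x_0$ be the center of $Q_1$, and $d(x)=\frac34-\mathsf d(x,x_0)$. Choose a Lebesgue point $x\in Q_{3/4}$ of $\nabla u$ at which $d|\nabla u|$ is at least half of its essential supremum, and set $b=|\nabla u(x)|$. It suffices to prove that $d(x)b\le C(\osc_{Q_1}u+N)$.

For $\varrho\le d(x)/2$, we have $|\nabla u|\le4b$ in $Q_\varrho(x)$. By \eqref{locest} and \eqref{cacc},
$$b\le\frac C\varrho\osc_{Q_\varrho(x)}u+CN+C(\varrho b)^{\frac1{p-1}}b.$$
Take $\varrho=\min\{d(x)/2,\tau/b\}$, where the constant $\tau$ is so small that the last term can be absorbed. Then either $b\le CN$, or $b\varrho\le C\osc_{Q_\varrho(x)}u$. We are done in the first case, and also in the second if $\varrho=d(x)/2$. In the remaining case $b\varrho=\tau$, so \eqref{holder} gives $\tau\le C\varrho^\alpha$. Hence $\varrho\ge c$, and $b\le C\osc_{Q_1}u$.
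\end{proof}

\section{Two-point inequalities}\label{sec:two}

Up to and including Proposition \ref{twopoint}, we work in the following model setting. The norm $H$ is smooth, and $D$ is the epigraph of a smooth, strictly convex, $\ell$-Lipschitz function $\varphi$. We say that $D$ has \emph{bounded curvature} if $|\nabla^2\varphi|\le1$. The field $\bA$ is admissible, $f\ge0$, and $\e>0$ is such that
\begin{equation}\label{err}
|\bA(x,\xi)-\A(\xi)|\le E(x)|\xi|^{p-1},\qquad\|E\|_{L^{2n}}+\|f\|_{L^n}\le\e,
\end{equation}
on the cylinders under consideration. By \eqref{adm}, we may assume that $E\le C$.

We first compare a subsolution with a function whose gradient does not degenerate. Set $\beta_0=\frac1{2n+1}$.

\begin{lemma}\label{cmp}
Let $r,m\in(0,1]$ and $s>0$. Let $P\in C^1(\ov Q_r)$ and $G$ satisfy
$$1/C_0\le|\nabla P|\le C_0,\qquad0\le G\le C_0,\qquad\|G\|_{L^{2n}(Q_r)}\le m.$$
Assume that $W\in W^{1,p}(Q_r)\cap C(\ov Q_r)$, that $W\le m$ on $S_r$, and that
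$$\int\big(\bA(\nabla P+\nabla W)-\bA(\nabla P)\big)\cdot\nabla\zeta+s\int\zeta\le\int G|\nabla\zeta|$$
for all test functions $\zeta\ge0$ that vanish where $W\le0$. Then
$$W\le m+Cm(m/s)^{\beta_0}\quad\text{in }Q_r,\qquad W\le Cm(m/s)^{\beta_0}\quad\text{in }Q_{r/2},$$
where $C$ depends on $r$ and $C_0$ as well.
\end{lemma}

\begin{proof}
Let $0\le\psi\le1$ be a Lipschitz function which equals $0$ in $Q_{r/2}$ and $1$ on $S_r$. For $b\ge0$, set
$$\zeta_b=(W-m\psi-b)_+,\qquad A_b=\{\zeta_b>0\},\qquad I(b)=\int\zeta_b.$$
Let $\Gamma(t)=(1+t)^{p-2}t^2$. In $A_b$ we have $|\nabla W-\nabla\zeta_b|\le Cm$. Hence, by \eqref{adm},
$$\big(\bA(\nabla P+\nabla W)-\bA(\nabla P)\big)\cdot\nabla\zeta_b\ge c\,\Gamma(|\nabla\zeta_b|)-Cm^2\qquad\text{in }A_b.$$
Since $G$ is bounded, $Gt\le\frac c2\Gamma(t)+CG^2$ for $t\ge0$. Therefore
\begin{equation}\label{en}
\int\Gamma(|\nabla\zeta_b|)+sI(b)\le C\int_{A_b}(m+G)^2.
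\end{equation}
By H\"older's inequality, the right-hand side is at most $Cm^2|A_b|^{1-\frac1n}$. As $m+G\le C$, it is also at most $Cm|A_b|^{1-\frac1{2n}}$. From $t\le C\Gamma(t)^{1/2}+C\Gamma(t)$ we infer that $\int|\nabla\zeta_b|\le Cm|A_b|^{1-\frac1{2n}}$. Then, by \eqref{sob},
$$I(b)\le Cm|A_b|^{1+\frac1{2n}}=Cm\,(-I'(b))^{1+\frac1{2n}}\qquad\text{for a.e. }b>0.$$
Integration shows that $I(b)=0$ for $b\ge Cm^{1-\beta_0}I(0)^{\beta_0}$. Finally, $I(0)\le Cm^2/s$ by \eqref{en}.
\end{proof}

The next lemma replaces a rough subsolution by a regular one. Fix $\rho\in(0,1)$, $C_0\ge1$ and $x_0\in\ov D$. Cylinders whose center is not indicated are centered at $x_0$. Let $V\in W^{1,p}(Q_{2\rho})$ be H\"older continuous, with
$$\tfrac12\le V\le2,\qquad-\dv\bA(\nabla V)\le V^{p-1}f\quad\text{in }Q_{2\rho}.$$
No constant will depend on the H\"older norm of $V$. A \emph{barrier} for $V$ is a function $\phi\in C^2(\ov Q_\rho)$ such that
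$$\phi\ge V,\qquad\|\phi\|_{C^2}\le C_0,\qquad|\nabla\phi|\ge1/C_0,\qquad\A(\nabla\phi)\cdot\nu\ge0\ \text{ on }\partial D.$$
We assume that, for some barrier $\phi_0$ and some unit vector $e$,
\begin{equation}\label{touch}
x_0+te\in\ov Q_\rho,\qquad\phi_0(x_0+te)\le V(x_0)+C_0\e-t/C_0\qquad\text{for }0\le t\le1/C_0.
\end{equation}

\begin{lemma}\label{repl}
Let $\vartheta\in(0,1)$. There exist $\theta\in(0,\rho/12)$, $s_0\in(0,1)$, $k\ge1$ and a function $m=m(s)\in(0,s]$ with the following property. If $0<s\le s_0$ and $\e\le s_0s^k$, then $\e\le\vartheta m$, and there exists $Z\in C^1(\ov Q_{3\theta})$ such that:
\\ {\rm(i)} $\A(\nabla Z)\cdot\nu=0$ on $\partial D$; near each interior point where $\nabla Z\ne0$, the function $Z$ is $C^2$ and $-\Delta_p^HZ\le s$;
\\ {\rm(ii)} for every barrier $\phi$, one has $Z\le\phi+\e$ in $\ov Q_{3\theta}$ and $Z\le\phi-m/2$ on $S_{3\theta}$;
\\ {\rm(iii)} $Z\ge\frac13$ and $Z(x_0)\ge V(x_0)-\vartheta m$.
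\\ The quantities $\theta,s_0,k,m(\cdot)$ depend only on $n,p,\lambda,\Lambda,\ell,\rho,C_0,\vartheta$. In the class of domains $D$ with bounded curvature, they can be chosen with $k=1$.
\end{lemma}

\begin{proof}
Constants may depend on $\rho$ and $C_0$ in this proof.

\smallskip\noindent\textit{Step 1. Construction.} Fix $K$ so that $|\Delta_p^H\phi|\le K-3$ for all barriers. The infimum $\phi_*$ of all barriers is Lipschitz continuous, and $\phi_*\ge V$. Let $0\le\psi_1\le1$ be a Lipschitz function which equals $0$ in $Q_\theta$ and $1$ outside $Q_{2\theta}$. Let $\psi_2$ be the characteristic function of $Q_\rho\setminus Q_{4\theta}$, and let $\chi(t)=\min\{t_+,1\}$. Minimizing a convex functional, we find a solution $Z$ to
\begin{equation}\label{Z}
-\Delta_p^HZ=s+\psi_2-K\chi\Big(\frac{Z-V+m\psi_1}\e\Big)\quad\text{in }Q_\rho,\qquad Z=\phi_*\quad\text{on }S_\rho.
\end{equation}
The right-hand side is bounded by $K$. By Section \ref{sec:class} and Proposition \ref{local} with $\gamma=0$,
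\begin{equation}\label{Zb}
\|Z\|_{L^\infty(Q_\rho)}+\|\nabla Z\|_{L^{p_1}(Q_\rho)}+\|\nabla Z\|_{L^\infty(Q_{3\rho/4})}+\|\nabla V\|_{L^p(Q_\rho)}\le C.
\end{equation}
Property (i) holds because, in $Q_{4\theta}$, the right-hand side of \eqref{Z} is H\"older continuous and at most $s$.

If $D$ has bounded curvature, then also $\|Z\|_{C^{1,\alpha}(\ov Q_{\rho/2})}\le C$, with $C$ independent of $\theta,m,s,\e$. In this case we fix $\theta$ so small that
\begin{equation}\label{theta}
|\nabla Z-\nabla Z(x_0)|\le1/(4C_0)\qquad\text{in }Q_{6\theta}.
\end{equation}
In the general case we take $\theta=\rho/13$.

\smallskip\noindent\textit{Step 2. Upper bounds.} Let $\phi$ be a barrier. Where $Z>\phi+\e-m\psi_1$, the function $\chi$ in \eqref{Z} equals $1$. For test functions $\zeta\ge0$ that vanish elsewhere, the sign of $\A(\nabla\phi)\cdot\nu$ thus gives
$$\int\big(\A(\nabla Z)-\A(\nabla\phi)\big)\cdot\nabla\zeta+\int\zeta\le0.$$
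The choice $\zeta=(Z-\phi-\e)_+$ shows that $Z\le\phi+\e$ in $Q_\rho$. If $x\in S_{3\theta}$, then $\psi_1=1$ in $Q_\theta(x)$. Apply Lemma \ref{cmp} there, with the field $\A$, $P=\phi$, $W=Z-\phi-\e+m$, $G=0$ and $s=1$. It yields
$$Z(x)\le\phi(x)+\e-m+Cm^{1+\beta_0}.$$
This proves (ii), since $m$ and $\e/m$ will be small when $s_0$ is small.

\smallskip\noindent\textit{Step 3. A first lower bound.} Where $V-Z>m\psi_1$, the function $\chi$ in \eqref{Z} vanishes. Let $\zeta\ge0$ be a test function that vanishes elsewhere. By \eqref{sob} and \eqref{err},
\begin{equation}\label{star}
\int\big(\bA(\nabla V)-\bA(\nabla Z)\big)\cdot\nabla\zeta+\int(s+\psi_2)\zeta\le\int G|\nabla\zeta|,
\end{equation}
where $G=C\e+E|\nabla Z|^{p-1}$. Below, $\beta\in(0,1)$ is an exponent that may decrease from line to line. By \eqref{Zb}, H\"older's inequality and the bound $E\le C$,
$$\|G\|_{L^{p'}(Q_\rho)}\le C\e^\beta,\qquad\|G\|_{L^{2n}(Q_{\rho/2})}\le C\e,\qquad\|G\|_{L^\infty(Q_{\rho/2})}\le C.$$
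Choose $\zeta=(V-Z-m)_+$ in \eqref{star}. Then \eqref{mono} and \eqref{sob} give $\int(V-Z-m)_+\le C\e^\beta$.

To turn integral bounds into pointwise ones, let $x\in\ov Q_{\rho/2}$, $b\ge0$ and $\iota=\int_{Q_\theta(x)}(V-Z-b)_+$. For $r\le\theta$, apply \eqref{max} in $Q_r(x)$ to $V-Z(x)-b-Cr$, and use the Lipschitz bound for $Z$. This gives $V(x)-Z(x)-b\le Cr+Cr^{-n}\iota$. Optimizing in $r$, and recalling that $V-Z\le C$, we get
\begin{equation}\label{point}
V(x)-Z(x)\le b+C\iota^{\frac1{n+1}}.
\end{equation}
In particular,
\begin{equation}\label{first}
V-Z\le m+C\e^\beta\qquad\text{in }\ov Q_{\rho/2}.
\end{equation}
Hence $Z\ge\frac13$ there, if $s_0$ is small. It remains to improve \eqref{first} at $x_0$.

\smallskip\noindent\textit{Step 4. General convex domains.} Let $\sigma=\min\{1,p-1\}$ and $m=s^{3/\sigma}$. For $b\ge0$, set $\zeta_b=(V-Z-m\psi_1-b)_+$ and $I(b)=\int\zeta_b$. Consider the first integrand in \eqref{star}, with $\zeta=\zeta_b$. By \eqref{adm}, it can be negative only at points of $Q_{2\theta}\cap\{\zeta_b>0\}$ where $|\nabla V-\nabla Z|\le Cm$. At these points it is at least $-Cm^{1+\sigma}=-Cms^3$, because $|\nabla Z|\le C$. Thus
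$$sI(b)\le-Cms^3I'(b)+C\e^\beta\qquad\text{for a.e. }b>0.$$
Integration yields $I(ms)\le Ce^{-c/s}+C\e^\beta/s$. Since $\psi_1=0$ in $Q_\theta$, \eqref{point} gives
$$V(x_0)-Z(x_0)\le ms+C\big(e^{-c/s}+s^{k\beta-1}\big)^{\frac1{n+1}}.$$
If $k$ is large and $s_0$ is small, then both the right-hand side and $\e$ are at most $\vartheta m$.

\smallskip\noindent\textit{Step 5. Bounded curvature.} Here the error must be linear in $\e$. As in \cite{KM}, we obtain this by first showing that the comparison function is non-degenerate. Let $m=c_1s$, where the small constant $c_1$ is fixed at the end. Afterwards, $s_0$ is chosen small in terms of $c_1$. In particular, $\e\le\vartheta m$ and $\|G\|_{L^{2n}(Q_{\rho/2})}\le m$.

By the $C^{1,\alpha}$ bound, Step 2, \eqref{touch} and \eqref{first}, for small $t>0$,
$$-t|\nabla Z(x_0)|-Ct^{1+\alpha}\le Z(x_0+te)-Z(x_0)\le m+C\e^\beta-t/C_0.$$
Fixing $t$ small, and then $s_0$, we find that $|\nabla Z(x_0)|\ge1/(2C_0)$. By \eqref{theta}, $|\nabla Z|\ge1/(4C_0)$ in $Q_{6\theta}$. In view of \eqref{star}, Lemma \ref{cmp} therefore applies with $P=Z$ in cylinders contained in $Q_{6\theta}$. We use it in three stages.

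First, let $x\in S_{5\theta}$ and $W=V-Z-m$. In $Q_\theta(x)$ we have $\psi_2=1$, and $W\le Cm^\beta$ by \eqref{first}. Suppose that $W\le\tau$ in $\ov Q_{2^{-i}\theta}(x)$, with $m\le\tau\le1$. Lemma \ref{cmp}, with $\tau$ and $1$ in place of $m$ and $s$, gives $W\le C_i\tau^{1+\beta_0}$ in $\ov Q_{2^{-i-1}\theta}(x)$. Repeat this at most $j$ times, where $\beta(1+\beta_0)^j>1$. For small $m$, we obtain $W(x)\le m$.

Second, apply the lemma to $W$ in $Q_{5\theta}$. It gives $V-Z\le2m+Cmc_1^{\beta_0}\le3m$ there.

Third, apply it to $V-Z$ in $Q_\theta$, where $\psi_1=0$, with $3m$ in place of $m$. It gives $V(x_0)-Z(x_0)\le Cmc_1^{\beta_0}$. This is at most $\vartheta m$ if $c_1$ is small.
\end{proof}

We can now show that a strictly concave profile cannot almost touch the geometric mean of two subsolutions from above.

\begin{proposition}\label{twopoint}
Given $C_1\ge1$, there exist $\rho,c_2>0$ and $k\ge1$, depending only on $n,p,\lambda,\Lambda,\ell,C_1$, with the following property. Let $\delta\in(0,1]$, and let $\Phi\in C^2([\frac12,2])$ satisfy
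$$\Phi(1)=1,\qquad1/C_1\le\Phi'\le C_1,\qquad-C_1\le\Phi''\le-\delta.$$
Let $x_1,x_2\in\ov D$, with $|H_0(x_1-x_2)-1|\le\e$. For $i=1,2$, let $V_i\in W^{1,p}(Q_{2\rho}(x_i))$ be positive and H\"older continuous. Assume that
$$-\dv\bA(\nabla V_i)\le V_i^{p-1}f,\qquad V_i(x_i)\ge1-\e,\qquad V_1(x)V_2(y)\le\Phi(H_0(x-y))^2$$
for $x\in Q_{2\rho}(x_1)$ and $y\in Q_{2\rho}(x_2)$. Then $\e\ge c_2\delta^k$. If $D$ has bounded curvature, then $\e\ge c_2\delta$.
\end{proposition}

\begin{proof}
We may assume that $\e$ is small. Set $\Psi(x,y)=\Phi(H_0(x-y))^2$. Choose $\rho$ so small that the two cylinders have diameter less than $1$, and that $\Psi$ is defined and $|\Psi-1|\le\frac1{10}$ on their product. Then $V_i\le\frac65$. Replacing $V_i$ by $\max\{V_i,\frac12\}$ preserves the hypotheses.

By \eqref{radial}, $\A(\nabla_x\Psi)$ is a positive multiple of $x-y$. By strict convexity,
\begin{equation}\label{strict}
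(x-y)\cdot\nu(x)>0\qquad\text{for }x\in\partial D,\ y\in\ov D\setminus\{x\}.
\end{equation}
Hence there is $C_0$ such that, for $b\in[\frac14,4]$ and $y\in\ov Q_\rho(x_2)$, the function $\Psi(\cdot,y)/b$ is a barrier for $V_1$ whenever it lies above $V_1$. The barrier $\Psi(\cdot,x_2)/V_2(x_2)$ satisfies \eqref{touch} at $x_1$, with $e$ pointing towards $x_2$. The same holds with the indices exchanged.

Let $\vartheta$ be a small constant. Set $s=c_3\delta\le s_0$, with $c_3$ small, and suppose by contradiction that $\e\le s_0s^k$. Lemma \ref{repl} provides functions $Z_i$ on $\ov Q_{3\theta}(x_i)$, with $\frac13\le Z_i\le2$. Define $e_i=m/2$ on $S_{3\theta}(x_i)$, and $e_i=-\e$ elsewhere. Property (ii), for the barriers $\Psi(\cdot,y)/V_2(y)$, reads $(Z_1+e_1)(x)\,V_2(y)\le\Psi(x,y)$. Thus $\Psi(x,\cdot)/(Z_1+e_1)(x)$ is a barrier for $V_2$, and a second use of (ii) gives
$$(Z_1+e_1)(x)\,(Z_2+e_2)(y)\le\Psi(x,y).$$
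Since $\e\le\vartheta m$, the quotient $Z_1(x)Z_2(y)/\Psi(x,y)$ is at most $1-m/10$ if $x\in S_{3\theta}(x_1)$ or $y\in S_{3\theta}(x_2)$. By (iii), it is at least $1-C\vartheta m$ at $(x_1,x_2)$. For small $\vartheta$, its maximum is therefore attained at a point $(x,y)$ with $x\notin S_{3\theta}(x_1)$ and $y\notin S_{3\theta}(x_2)$. Set
$$t=H_0(x-y),\qquad e=\frac{x-y}t,\qquad\xi=\frac{2\Phi'(t)}{\Phi(t)}\nabla H_0(x-y).$$
Then $\nabla_\xi H(\xi)=e$ and $\xi\cdot e=H(\xi)=2\Phi'(t)/\Phi(t)$.

If $x\in\partial D$, then $\nabla Z_1(x)/Z_1(x)=\xi+\tau\nu$ for some $\tau\ge0$. Monotonicity and \eqref{strict} give $\A(\xi+\tau\nu)\cdot\nu\ge\A(\xi)\cdot\nu>0$, against (i). So $x$ is an interior point, and likewise $y$. Hence
$$\nabla Z_1(x)=Z_1(x)\,\xi,\qquad\nabla Z_2(y)=-Z_2(y)\,\xi.$$
Let $\mathsf X=\nabla^2Z_1(x)/Z_1(x)+\nabla^2Z_2(y)/Z_2(y)$. The logarithm of the quotient has non-positive second derivatives at $(x,y)$. The directions $(\eta,\eta)$, with $\eta\in\rn$, give $\mathsf X\le2\xi\otimes\xi$. The direction $(e,-e)$ gives
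$$\mathsf Xe\cdot e-2(\xi\cdot e)^2\le8\Big(\frac{\Phi''(t)}{\Phi(t)}-\frac{\Phi'(t)^2}{\Phi(t)^2}\Big),\qquad\text{that is,}\qquad\mathsf Xe\cdot e\le\frac{8\Phi''(t)}{\Phi(t)}.$$
Since $\nabla_\xi^2H(\xi)\ge0$ and $\nabla_\xi^2H(\xi)\xi=0$, formula \eqref{a} yields
$$\tr(a(\xi)\mathsf X)\le(p-1)\,\mathsf Xe\cdot e\le-c\delta.$$
On the other hand, $a(\nabla Z_1(x))=a(\nabla Z_2(y))=a(\xi)$, and both gradients have length comparable to $1$. So (i) implies that $\tr(a(\xi)\mathsf X)\ge-Cs$. This is a contradiction if $c_3$ is small.
\end{proof}

We now return to the original norm and domain.

\begin{lemma}\label{scale}
Let $c_*>0$, and let $u\in C(\ov\Omega)\cap W^{1,p}(\Omega)$ satisfy \eqref{norm}. Consider two cases:
\\ {\rm(a)} $\Omega$ is any bounded open set, and $R=r_*/N$;
\\ {\rm(b)} $\Omega$ is as in Theorem \ref{main}, $u$ satisfies the Neumann condition, and $R=r_*\min\{1,1/N\}$.
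\\ There exist $r_*>0$ and a continuous function $\omega$, with $t/2\le\omega(t)\le t$ for $t\ge0$, such that the following holds. Assume that, for some $L>0$,
\begin{equation}\label{modulus}
e^{(u(x)-u(y))/2}\le2+L\,\omega(H_0(x-y))\qquad\text{for }x,y\in\ov\Omega,
\end{equation}
with equality at a pair $(x_0,y_0)$ such that $t:=H_0(x_0-y_0)\ge c_*/L$. In case {\rm(a)}, assume also that $B_{C_*t}(x_0)\subset\Omega$, where $C_*=\sqrt\Lambda+3$. Then $t\ge R$.

The constant $r_*$ depends only on $n,p,\lambda,\Lambda,c_*$ and, in case {\rm(b)}, on $\Omega$.
\end{lemma}

\begin{proof}
\textit{Step 1. Choice of $\omega$.} Set $\eta_\Omega=0$ in case (a), and also if $\Omega$ is convex. Otherwise, set
$$\eta_\Omega(\tau)=\tau\big[(\gamma_\Omega^q)^{**}(\tau^{n-1})\big]^{1/q}.$$
Here $q=1$ if $n=2$. If $n\ge3$, then $q\in(1,n-1)$ is such that $W^{1,q}$ embeds into $L^{2n}$ on balls of $\R^{n-1}$. We have $\int_0^1\eta_\Omega(\tau)\,d\tau/\tau<\infty$. For $n=2$, this is \eqref{gammaOm}. For $n\ge3$, it follows from \eqref{gammaOm}, Fubini's theorem and the inequality
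$$\Big(\int_0^s\gamma_\Omega^q\Big)^{1/q}\le\int_0^s\gamma_\Omega(\tau)\,\tau^{\frac1q-1}d\tau.$$

Let $k$ be the exponent of Proposition \ref{twopoint}, for the constant $C_1$ found below. Set
$$\eta(\tau)=(\tau N)^{\frac{p-1}k}+\eta_\Omega(\tau).$$
This function is continuous, and its values on any interval $[\tau/2,2\tau]$ are comparable, uniformly in $k\ge1$. Given a large constant $\mathsf K$, choose $r_*\le1$ so small that $\mathsf K\int_0^{2R}\eta(\tau)\,d\tau/\tau\le\frac12$. In case (b), require also that $C_*r_*\le R_\Omega$. Define $\omega$ by
$$\omega(0)=0,\qquad\omega'(s)=1-\mathsf K\int_0^{\min\{s,2R\}}\eta(\tau)\,\frac{d\tau}\tau\in[\tfrac12,1].$$

Suppose that $t<R$. Then $\mathsf K\eta(t)\le C$. Since $Lt\ge c_*$, the function
$$\Phi(\tau)=\frac{2+L\omega(t\tau)}{2+L\omega(t)}$$
satisfies the hypotheses of Proposition \ref{twopoint} with $\delta=c\,\mathsf K\eta(t)$. The constants $c$ and $C_1$ depend only on $n$, $p$ and $c_*$.

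\smallskip\noindent\textit{Step 2. Reduction to the model setting.} Translate $x_0$ to the origin and dilate by $1/t$, keeping the names $u,x_0,y_0$. The new datum $f$ has $L^n$ norm at most $C(tN)^{p-1}$. In $B_{C_*}$, the dilated domain agrees with the epigraph of a function $\varphi_t$. In case (a), we take $\varphi_t=-C_*$.

If $\varphi_t$ is convex, let $\varphi_0$ be a mollification of it. In the case $\partial\Omega\in W^2L^{(n-1,1)}$, we have $\|\nabla^2\varphi_t\|_{L^q(B'_{C_*})}\le C\eta_\Omega(t)$. We then let $\varphi_0$ be the affine function with $\varphi_0(0)=\varphi_t(0)$ whose gradient is the mean of $\nabla\varphi_t$ over $B'_{C_*}$. In both cases, let $\bar\varphi$ be the sum of $\varphi_0$ and a small positive multiple of $\sqrt{1+|x'|^2}$. The epigraph $D$ of $\bar\varphi$ is a model domain, with $\ell+1$ in place of $\ell$. In the second case it has bounded curvature. By the Sobolev--Poincar\'e inequalities, we can arrange that
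$$\|\varphi_t-\bar\varphi\|_{L^\infty(B'_{C_*})}+\|\nabla\varphi_t-\nabla\bar\varphi\|_{L^{2n}(B'_{C_*})}\le C\e_0,\qquad\e_0:=(tN)^{p-1}+\eta_\Omega(t).$$
Note that $0<\e_0\le\eta(t)\le C/\mathsf K$. Choose also a smooth norm $\bar H$ such that $\bar H$, its dual norm $\bar H_0$ and its field $\bar\A$ are within $\e_0$ of $H$, $H_0$ and $\A$ on the unit sphere.

The map $\Xi(x)=(x',x_n+\varphi_t(x')-\bar\varphi(x'))$ preserves volume and sends $D$ onto the epigraph of $\varphi_t$. It turns $\A$ into an admissible field $\bA$ such that
$$|\bA(x,\xi)-\bar\A(\xi)|\le C\big(|\nabla\varphi_t-\nabla\bar\varphi|+\e_0\big)|\xi|^{p-1}.$$
Let $\e=C\e_0$, with $C$ large. Set $x_1=\Xi^{-1}(x_0)$, $x_2=\Xi^{-1}(y_0)$, and
$$V_1=\frac{e^{u\circ\Xi-u(x_0)}}{1+\e},\qquad V_2=\frac{e^{u(y_0)-u\circ\Xi}}{1+\e}.$$
By \eqref{modulus} and the equality at $(x_0,y_0)$,
$$V_1(x)V_2(y)\le\frac{\Phi\big(H_0(\Xi(x)-\Xi(y))\big)^2}{(1+\e)^2}\le\Phi\big(\bar H_0(x-y)\big)^2$$
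on $Q_{2\rho}(x_1)\times Q_{2\rho}(x_2)$. Together with \eqref{sub} and \eqref{holder}, this shows that Proposition \ref{twopoint} applies, with the norm $\bar H$.

If $\eta_\Omega=0$, it yields $C(tN)^{p-1}\ge c\,\mathsf K^k(tN)^{p-1}$. In the remaining case, it yields $C\eta(t)\ge c\,\mathsf K\eta(t)$. Both inequalities fail if $\mathsf K$ is large enough.
\end{proof}

\section{Proof of Theorem \ref{dir} and of Theorem \ref{main}, Dirichlet problems}

The Dirichlet part of Theorem \ref{main} is contained in Theorem \ref{dir}.

\begin{proof}[Proof of Theorem \ref{dir}]
We use the normalization \eqref{norm}, and write $d(x)=\dist(x,\partial\Omega)$. Cylinders are interior ones, with $\varphi$ constant, so that $Q_r(x)\subset B_{2r}(x)$.

\smallskip\noindent\textit{Step 1.} Let $z\in W_0^{1,p}(\Omega)$ solve $-\Delta_p^Hz=e^{(p-1)M}f$. By \eqref{sub} and the comparison principle, $e^{\pm u}-1\le z$. Hence, by \eqref{growth},
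\begin{equation}\label{bdry}
e^{|u|}\le1+L_0\,d,\qquad L_0:=(1+C_\Omega)e^MN.
\end{equation}
In particular, $u\in C(\ov\Omega)$.

\smallskip\noindent\textit{Step 2.} Let $\omega$ be given by Lemma \ref{scale}(a), for the constant $c_*$ found below. There is no circularity, since $c_*$ is derived from the bounds $t/2\le\omega(t)\le t$ alone. Let $L\ge0$ be the least constant for which \eqref{modulus} holds. The left-hand side of \eqref{modulus} is less than $2$ near the diagonal. So $L$ is finite and, if $L>0$, equality holds at a pair $(x_0,y_0)$ with $t=H_0(x_0-y_0)>0$.

We claim that $L\le CL_0$. Suppose that $L/L_0$ exceeds a large constant. By \eqref{bdry},
$$2+Lt/2\le e^{(u(x_0)-u(y_0))/2}\le1+L_0\big(d(x_0)+\sqrt\Lambda\,t\big).$$
It follows that $d(x_0)\ge\max\{2/L,C_*t\}$. By \eqref{modulus}, the oscillation of $u$ in $Q_{1/L}(x_0)$ is at most $C$. Moreover, $N/L\le1$ and $u(x_0)-u(y_0)\ge\log4$. Therefore \eqref{holder} gives $t\ge c_*/L$, with $c_*=c_*(n,p,\lambda,\Lambda)$. Lemma \ref{scale} now gives $t\ge r_*/N$. Since $Lt/2\le e^M$, we get $L\le2e^MN/r_*$. The claim follows.

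\smallskip\noindent\textit{Step 3.} Given $x\in\Omega$, let $r=\frac12\min\{d(x),1/L_0\}$. Then $\osc_{Q_r(x)}u\le CL_0r$. This follows from Step 2 if $d(x)\ge1/L_0$, and from \eqref{bdry} otherwise. As $rN\le rL_0\le1$, Proposition \ref{locnat} yields $|\nabla u|\le CL_0$ a.e.\ in $Q_{r/2}(x)$. This proves \eqref{bound}. The extension of $u$ by zero belongs to $W^{1,p}(\rn)$ and has bounded gradient, so it is Lipschitz continuous.

\smallskip\noindent\textit{Step 4.} It remains to estimate $C_\Omega$. Let $z$ and $h$ be as in \eqref{growth}. If $\Omega$ is as in Theorem \ref{main}, then \eqref{small} holds on all sufficiently small cylinders. Proposition \ref{local}, a covering argument and the energy estimate give
\begin{equation}\label{k0}
\|\nabla z\|_{L^\infty(\Omega)}\le C(n,p,\lambda,\Lambda,\Omega)\,\|h\|_{L^{n,1}(\Omega)}^{\frac1{p-1}}.
\end{equation}
Thus $C_\Omega<\infty$. The constant in \eqref{k0} is unchanged by rigid motions and dilations of $\Omega$.

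Now let $\Omega$ be convex, let $x\in\Omega$, and let $x_*\in\partial\Omega$ be a nearest boundary point. There is a cube $\Omega'\supset\Omega$ with $x_*\in\partial\Omega'$. By comparison, $z$ is bounded by the solution in $\Omega'$ whose datum is $h$ extended by zero. Estimate \eqref{k0} for cubes then gives \eqref{growth}, with a constant $C(n,p,\lambda,\Lambda)$. Under a uniform exterior ball condition, the same argument applies with $\Omega'$ an annulus of fixed radii.
\end{proof}

\section{Proof of Theorem \ref{main}, Neumann problems}

\begin{proof}
We use the normalization \eqref{norm}, and let constants depend on $\Omega$. By Section \ref{sec:dom}, there is $r_\Omega>0$ such that Propositions \ref{local} and \ref{locnat} apply in $Q_r(x)$ for all $x\in\ov\Omega$ and $r\le r_\Omega$. By \eqref{holder}, $u\in C(\ov\Omega)$.

\smallskip\noindent\textit{Step 1.} We first consider small $N$. Let $b$ be a median of $u$, and let $w=(e^{\pm(u-b)}-1)_+$, with either sign. Set $B=(1+\|w\|_{L^\infty})N$ and $A_\tau=\{w>\tau\}$ for $\tau\ge0$. Since $w$ vanishes on at least half of $\Omega$, inequality \eqref{sob} holds in $\Omega$ for $\zeta=(w-\tau)_+$. Testing \eqref{sub} with this function gives
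$$\int_{A_\tau}|\nabla w|^p\le CB^{p-1}\int_{A_\tau}|\nabla w|.$$
Hence $\int_{A_\tau}|\nabla w|\le CB|A_\tau|$, and $\int(w-\tau)_+\le CB|A_\tau|^{1+1/n}$. Integrating as in Lemma \ref{cmp}, we obtain
$$\|w\|_{L^\infty}\le C(1+\|w\|_{L^\infty})N.$$
So there exists $N_0>0$ such that $\osc_\Omega u\le CN$ whenever $N\le N_0$. In this case, Proposition \ref{locnat} with $r=r_\Omega$ gives $\|\nabla u\|_{L^\infty(\Omega)}\le CN$.

\smallskip\noindent\textit{Step 2.} Assume now that $N>N_0$. Let $\omega$ be given by Lemma \ref{scale}(b), for the constant $c_*$ found below. Let $L$ be the least constant in \eqref{modulus}, and set $L_1=\max\{L,N,1/r_\Omega\}$. By \eqref{modulus},
\begin{equation}\label{oscL}
\osc_{Q_{1/L_1}(x)}u+N/L_1\le C\qquad\text{for every }x\in\ov\Omega.
\end{equation}
Proposition \ref{locnat} yields $\|\nabla u\|_{L^\infty(\Omega)}\le CL_1$. If $L<L_1$, then $L_1\le CN$ and we are done.

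If $L=L_1$, then equality holds in \eqref{modulus} at a pair $(x_0,y_0)$, and $u(x_0)-u(y_0)\ge\log4$. By \eqref{oscL} and \eqref{holder}, $t=H_0(x_0-y_0)\ge c_*/L$, with $c_*$ independent of the choice of $\omega$. Lemma \ref{scale} gives $t\ge r_*\min\{1,1/N\}\ge c/N$. Finally,
$$Lt/2\le e^{\frac12\osc_\Omega u}=e^M,$$
so that $L\le Ce^MN$. This proves \eqref{bound}. Since $\Omega$ is a Lipschitz domain, $u$ is Lipschitz continuous.
\end{proof}

\section{Optimality: proof of Theorem \ref{opt}}

\begin{proof}
Set $\mu=\kappa/(p-1)$, and assume that $0\in\Omega$. Fix $0<r_1<r_2$ such that $\{H_0\le r_2\}\subset\Omega$. By \eqref{radial}, there is a decreasing function $z$ of $H_0(x)$ such that $\Delta_p^Hz=0$ outside the origin, $z=1$ on $\{H_0=r_1\}$, and $z=-1$ on $\{H_0=r_2\}$. Let $0\le\psi\in C_c^\infty(-1,1)$ be even and equal to $1$ on $[-\frac12,\frac12]$. Set
$$w=\int_0^z\psi^{\frac1{p-1}},\qquad w_0=\int_0^1\psi^{\frac1{p-1}}.$$
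Then $w=w_0$ for $H_0\le r_1$, and $w=-w_0$ for $H_0\ge r_2$. The function $\Delta_p^Hw=\psi'(z)H(\nabla z)^p$ is bounded, and vanishes where $|w|\le\frac12$. For $M>0$, define
$$U_M=\frac{\operatorname{sgn}w}\mu\log(1+t|w|),\qquad t=\frac{e^{\mu M}-1}{w_0}.$$
This function is $C^1$, and passes from $M$ to $-M$ across the annulus $\{r_1<H_0<r_2\}$. A computation gives
$$-\Delta_p^HU_M=\kappa\,(\operatorname{sgn}w)\,H(\nabla U_M)^p-\Big(\frac t{\mu(1+t|w|)}\Big)^{p-1}\Delta_p^Hw.$$
The last term is bounded by $C\mu^{1-p}$, uniformly in $M$. On $\{w=0\}$ we have $|\nabla U_M|\ge ct/\mu$, which is at least $c\,e^{\mu M}/\mu$ if $\mu M\ge1$.

Repeat the construction in a larger concentric annulus, disjoint from the first and still compactly contained in $\Omega$. Call the resulting functions $\widetilde U_M$. Then
$$u=U_M-\widetilde U_{M/2}+M/2$$
has compact support in $\Omega$, agrees with $U_M$ in $\{H_0\le r_2\}$, and satisfies $\max u=-\min u=M$. It solves \eqref{eq} with $g=\kappa\,\sigma(x)H(\xi)^p+h(x)$, where $|\sigma|\le1$ and $|h|\le f:=C\mu^{1-p}$. This proves \eqref{lower}.

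For the last assertion, restrict $U_M$ to the $H_0$-ball $\{w>0\}$, where $\operatorname{sgn}w=1$, and rescale.
\end{proof}

\begin{remark}\label{flatnorm}
Without the lower bound in \eqref{ell}, even the interior estimate with $\kappa=0$ fails. Let $H\in C^\infty(\rn\setminus\{0\})$ be a norm such that $H(\xi)=|\xi_n|$ for $|\xi'|\le|\xi_n|$. Take $\psi\in C_c^\infty(\rn)$ equal to $x_n$ near $0$, and set
$$u=x_n+\tau\sum_{j\ge1}\frac{r_j}j\,\psi\Big(\frac{jx'}{r_j},\frac{x_n}{r_j}\Big).$$
Here $\tau>0$ is small, and $r_j\to0$ so fast that each term is supported where the preceding ones are linear. Then $|\nabla_{x'}u|\le\frac12\le\partial_nu$, so that $\Delta_p^Hu=\partial_n\big((\partial_nu)^{p-1}\big)$. The $j$-th term contributes at most $Cj^{-2+1/n}\log^{|p-2|}(j+1)$ to the $L^{n,1}$ norm of this function. Hence $\Delta_p^Hu\in L^{n,1}$. However, $\partial_nu$ is unbounded near $0$, since $\sum1/j$ diverges.
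\end{remark}

\end{document}
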